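\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\Ex}{{\bf E}}
\newcommand{\stmt}[1]{\medskip\noindent{\it #1.\/}}

\begin{document}

\title{{\LARGE\sf The Shape of a Pinned Interface: Space-Filling Domain
Walls in Short-Ranged Spin Glasses Are Single Sponges}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Newman and Stein showed that a space-filling interface between low-lying
states of the Edwards-Anderson spin glass survives the infinite-volume limit
with positive probability. We determine the topology and the local shapes of
the surviving interface. For the standard constructions, in every dimension
$d\ge2$, it is almost surely one connected domain wall, and it cuts the
lattice into exactly two connected pieces, each with one end. For $d\ge3$,
every finite pattern that encloses no cluster occurs with positive frequency
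along every lattice line, and no other pattern occurs. Connectedness was
previously known only for $d=2$. The main tool is a finite energy property
for pairs of ground states, valid at zero temperature.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper describes what a space-filling interface between two ground
states of a short-ranged spin glass has to look like, in any finite
dimension.

Such interfaces are a feature of the replica symmetry breaking (RSB) and
chaotic pairs pictures. Newman and Stein~\cite{NS02} (hereafter [NS02])
proved that they are {\it pinned\/}. If each edge of a large torus lies on
the interface with probability bounded away from zero, then with positive
probability the infinite-volume limit has an interface of positive density,
and so there are distinct thermodynamic ground state pairs. That theorem
gives no information on geometry. The limit might be one wall or infinitely
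many. It might be a stack of sheets, a bundle of tubes, or the sponge
proposed by Houdayer and Martin~\cite{HM}. Even a wall that is connected in
every finite volume might fall apart in the limit.

In two dimensions, Newman and Stein~\cite{NS00,NS01b} (hereafter [NS00] and
[NS01b]) showed that two distinct ground state pairs drawn from metastates
differ by a single wall. Their argument is planar, and we know of no
counterpart for any $d\ge3$.

We prove the following. Take the infinite-volume limit of any of the pairs
considered in [NS02], or take two independent samples from ground state
metastates. Then, almost surely, either the two states are equal up to a
global flip, or:
\begin{itemize}
\item the interface is a {\it single\/} domain wall, and the sets where the
states agree and disagree are each connected and one-ended;
\item for $d\ge3$, the patterns of agreement and disagreement that occur are
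{\it exactly\/} those with no enclosed cluster, and each occurs with positive
frequency along {\it every\/} lattice half-line.
\end{itemize}
We also prove a dichotomy that involves no choice of construction. Either
all pairs of ground states have interfaces of zero density, or almost every
coupling realization has two ground states separated by such a sponge. The
coupling law need not be Gaussian or symmetric. As in [NS02], we do not
decide whether space-filling interfaces exist for $d\ge3$.

The plan is as follows. Sec.~\ref{sec:review} fixes the setting and reviews
earlier work. Sec.~\ref{sec:surgery} constructs a local change of couplings
that reshapes the interface while keeping both states ground states, and
deduces a finite energy property. Sec.~\ref{sec:ends} excludes tube-like
clusters. The theorems are stated and proved in Sec.~\ref{sec:proof} and
discussed in Sec.~\ref{sec:discussion}. Appendix~A contains a lattice
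construction, and Appendix~B is a short glossary.

\section{Background and review}
\label{sec:review}

\subsection{Ground states, interfaces, and clusters}

We study the Edwards-Anderson~\cite{EA} (EA) model on $\Z^d$, $d\ge2$. The
couplings $J=(J_e)$ on nearest-neighbor edges are independent with common
law $\nu$. Throughout, {\it $\nu$ has a density that is positive
Lebesgue-almost everywhere\/}.

Let $\Lambda_n=\{-n,\dots,n\}^d$ and
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. Write $E(A)$ for the
set of edges with both endpoints in $A$, put $E_n=E(\Lambda_n)$, and let
\begin{equation}
H_n(\sigma)=-\sum_{e=\langle x,y\rangle\in E_n}J_e\sigma_x\sigma_y ,
\qquad \sigma_x=\pm1 .
\end{equation}
A configuration is a {\it ground state in\/} $\Lambda_n$ if it minimizes
$H_n$ among configurations with the same values on $\partial\Lambda_n$. For
almost every $J$ there is exactly one for each choice of boundary values. A
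configuration on $\Z^d$ is a {\it ground state\/} if it is one in every
$\Lambda_n$.

For a field $s$ with values $\pm1$, let $W(s)$ be the set of edges
$\langle x,y\rangle$ with $s_x\ne s_y$. Two configurations $\sigma,\sigma'$
have {\it overlap field\/} $q_x=\sigma_x\sigma'_x$ and {\it interface\/}
$W=W(\sigma,\sigma')=W(q)$. Put $K_e=J_e\sigma_x\sigma_y$ for
$e=\langle x,y\rangle$, and $K(F)=\sum_{e\in F}K_e$. Then
\begin{equation}
\label{eq:cost}
H_n(s\sigma)-H_n(\sigma)=2K(W(s)\cap E_n) .
\end{equation}

Two edges are adjacent if they lie in a common unit square, that is, if
their dual cells share a $(d-2)$-dimensional face. A {\it domain wall\/} is a
connected component of $W$ for this adjacency. A {\it cluster\/} is a
nearest-neighbor connected component of $\{q=+1\}$ or of $\{q=-1\}$. Its
number of {\it ends\/} is the largest number of infinite components that can
be left by removing a finite set.

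A {\it pattern\/} is a map $p:\Lambda_\ell\to\{\pm1\}$ with $\ell\ge1$. It
{\it occurs at\/} $x$ if $q_{x+z}=p_z$ for all $z\in\Lambda_\ell$. It is
{\it open\/} if every component of $\{p=+1\}$ and of $\{p=-1\}$ meets
$\partial\Lambda_\ell$.

\subsection{How pairs of states are generated}
\label{subsec:pairs}

We write $I(X;Y)$ for mutual information, the relative entropy of the joint
law with respect to the product of the marginals. Let $J_{\ne e}$ denote all
couplings except $J_e$. A random triple $(J,\sigma,\sigma')$ on $\Z^d$ is a
{\it regular pair\/} if:
\begin{itemize}
\item[(R1)] its law is translation-invariant, and $J$ is i.i.d.\ with law
$\nu$;
\item[(R2)] $\sigma$ and $\sigma'$ are almost surely ground states for $J$;
\item[(R3)] $I(J_e;(J_{\ne e},\sigma,\sigma'))<\infty$ for every edge $e$.
\end{itemize}
Finite mutual information implies absolute continuity with respect to the
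product of the marginals. Since $\nu$ has no atoms, (R3) gives
\begin{equation}
\label{eq:notfunction}
\Prob\big(J_e=f(J_{\ne e},\sigma,\sigma')\big)=0
\quad\hbox{for every Borel function } f .
\end{equation}
This is the only consequence of (R3) that we need.

In finite volume, let $\sigma^L,\sigma'^L$ be random configurations on
$\Lambda_L$, defined jointly with $J$, for $L$ in some infinite sequence.
Let $\Delta_L(\sigma)$ be the amount by which $H_L(\sigma)$ exceeds the
minimum over configurations with the same boundary values. The two
hypotheses corresponding to (R2) and (R3) are:
\begin{itemize}
\item[(F1)] $L^{-d}\,[\Delta_L(\sigma^L)+\Delta_L(\sigma'^L)]\to0$ in
probability;
\item[(F2)] $\sup_L\sup_e I(J_e;(J_{\ne e},\sigma^L,\sigma'^L))<\infty$.
\end{itemize}
The mean interface density is
$\rho_L=\Ex|W(\sigma^L,\sigma'^L)\cap E_L|/|E_L|$.

Condition (F2) holds for any rule of the following kind. The state
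$\sigma^L$ minimizes $H_L+U$, and $\sigma'^L$ minimizes
$H_L+U'(\cdot,\sigma^L)$, with ties broken by a fixed order. Here $U$ and
$U'$ take values in $(-\infty,\infty]$ and may depend on extra randomness
$\xi$ that is independent of $J$. On a torus we regard the wrap-around
couplings as part of $\xi$.

To see this, fix $\xi$ and $J_{\ne e}$, with $e=\langle x,y\rangle$. The best
configuration with a given value of $\sigma_x\sigma_y$ does not depend on
$J_e$. So, as $J_e$ varies, $\sigma^L$ takes at most two values, and for
each of them $\sigma'^L$ takes at most two. The information in (F2) is
therefore at most $\log4$.

The three constructions of [NS02] are of this kind, and they also satisfy
(F1):
\begin{itemize}
\item For periodic versus antiperiodic boundary conditions, or any two
boundary conditions chosen independently of $J$, we have $\Delta_L=0$.
\item The Krzakala-Martin excitation~\cite{KM} reverses the relative
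orientation of two random spins. Its $\Delta_L$ is at most the cost of
flipping one of them.
\item The Palassini-Young excitation~\cite{PY} has
$U'=-\epsilon_L|W(\sigma^L,\cdot)|$ with $\epsilon_L\to0$. Here
$\Delta_L=O(\epsilon_LL^d)$.
\end{itemize}
Another example is the lowest excitation whose interface has at least a
prescribed size, provided its energy is $o(L^d)$ in probability.

\subsection{What is known about the geometry}

Besides [NS02], Newman and Stein~\cite{NS01a} proved that a nonempty
translation-invariant interface has positive density. The planar single-wall
theorem of [NS00,NS01b] rests on the energies of rungs joining adjacent
walls, and it led to results for the half-plane~\cite{ADNS,AD}.

More recently, Newman and Stein~\cite{NS25,NS26} have argued that
space-filling critical droplets do not occur, that space-filling interfaces
have large energy fluctuations in subvolumes, and that the planar metastate
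has only one ground state pair. They leave multiplicity for $d\ge3$ open.
The possibility that a droplet becomes disconnected in the limit is noted
in~\cite{NS25}. We use none of these results.

At positive temperature, finitely many spins can be resampled, and the
method of Burton and Keane~\cite{BK} becomes available. Pei~\cite{Pei} has
used it to show that a two-replica graphical representation of the EA model
has at most one infinite blue cluster for each sign of the overlap. At zero
temperature spins cannot be resampled, and changing one coupling may
overturn infinitely many of them. The next section overcomes this
difficulty.

\section{Local surgery at zero temperature}
\label{sec:surgery}

The idea is simple. Suppose a region is divided into two connected pieces,
and the couplings within each piece are made very strong. The only remaining
degree of freedom is the relative sign of the pieces. It is governed by one
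number, the total coupling between them. If that number is kept fixed, the
pieces can be redrawn without destabilizing either state. Very strong
couplings were already used to protect ground states in [NS00,NS01b]; the
additional step here is to conserve the total coupling across the interface
exactly.

Call a field $q'$ an {\it admissible change\/} of $q$ if $S=\{q\ne q'\}$ is
finite and there are finite connected sets $A_+$ and $A_-$ such that:
\begin{itemize}
\item $q'=\pm1$ on $A_\pm$;
\item $A=A_+\cup A_-$ contains $S$ and all neighbors of $S$;
\item $E(A)$ contains an edge of $W(q)$ and an edge of $W(q')$.
\end{itemize}

\stmt{Lemma 1} Let $q'$ be an admissible change of $q$, let $E=E(A)$, and
let $R>0$. There is an affine map $\Psi$ of ${\bf R}^E$ with determinant
$\pm1$, depending only on $R$, on $A_\pm$, and on the restrictions of $q$
and $\sigma$ to $A$, with the following property. Suppose that
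$A\subset\Lambda_{n-1}$, that $|J_e|\le R$ on $E$, and that $\sigma$ and
$q\sigma$ are ground states in $\Lambda_n$ for $J$. Then $\sigma$ and
$q'\sigma$ are ground states in $\Lambda_n$ for the couplings $J'$ obtained
by applying $\Psi$ to $(J_e)_{e\in E}$.

\stmt{Proof} We work with the variables $K_e$, which differ from $J_e$ by
fixed signs. Let $V=W(q)\cap E$ and $V'=W(q')\cap E$. Pick $b_0\in V$ and
$b_1\in V'$, and let $\pi$ be the permutation of $E$ that exchanges them
(the identity if $b_0=b_1$). Define
\begin{equation}
\label{eq:surgery}
K'_e=
\begin{cases}
K_{\pi(e)}+5|E|R, & e\in E\setminus V',\\
K_{\pi(e)}, & e\in V'\setminus\{b_1\},\\
K(V)-\sum_{b\in V'\setminus\{b_1\}}K_{\pi(b)}, & e=b_1,
\end{cases}
\end{equation}
and $K'_e=K_e$ outside $E$. The last line is $K_{\pi(b_1)}$ plus a linear
function of the other coordinates, so the determinant is $\pm1$. By
construction,
\begin{equation}
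\label{eq:conserved}
K'(V')=K(V).
\end{equation}

For a field $s$ on $\Lambda_n$, put ${\cal E}(s)=K(W(s)\cap E_n)$ and
${\cal E}'(s)=K'(W(s)\cap E_n)$. We claim that for every $s$ there is a
field $\tilde s$, equal to $s$ off $S$, such that
\begin{equation}
\label{eq:compare}
{\cal E}(\tilde s)\le{\cal E}'(s).
\end{equation}
Every edge touching $S$ is in $E$, so only the contributions of $E$ need to
be compared. There are three cases.

(i) If $s$ is constant on $A$, take $\tilde s=s$. Both contributions vanish.

(ii) If $s=\pm q'$ on $A$, take $\tilde s=\pm q$ on $A$, with the same sign.
The contributions are equal by Eq.~(\ref{eq:conserved}).

(iii) Otherwise $s$ is nonconstant on one of the connected sets $A_\pm$, so
$W(s)$ contains an edge of $E\setminus V'$. Every such edge has
$K'_e\ge5|E|R-R$, while $\sum_{e\in V'}|K'_e|\le3|E|R$. Hence
$K'(W(s)\cap E)\ge|E|R\ge K(W(s)\cap E)$, and we take $\tilde s=s$.

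This proves Eq.~(\ref{eq:compare}). Note that $S$ avoids
$\partial\Lambda_n$ and that ${\cal E}'(q')={\cal E}(q)$. If $s=1$ on
$\partial\Lambda_n$, then ${\cal E}'(s)\ge{\cal E}(\tilde s)\ge0$. If $s=q'$
on $\partial\Lambda_n$, then
${\cal E}'(s)\ge{\cal E}(\tilde s)\ge{\cal E}(q)={\cal E}'(q')$. By
Eq.~(\ref{eq:cost}), these are the two assertions. $\Box$

\medskip

Lemma~1 produces a new pair of ground states, but a given law need not
select that pair. We next show that every translation-invariant law does.
The reason is that a cube has only exponentially many ground states in its
{\it surface area\/}, whereas surgery offers exponentially many choices in
its {\it volume\/}. Counting of this type goes back to Kesten's pattern
theorem~\cite{Kesten} and to Lanford and Ruelle~\cite{LR}. Garc\'{\i}a-Ramos
and Pavlov~\cite{GP} proved a related one-sided inequality for measures of
maximal entropy on subshifts.

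\stmt{Proposition 1 (finite energy)} Assume (R1) and (R2). Let ${\cal N}$ be
a Borel set of fields with $\Prob(q\in{\cal N})=0$. Then almost surely no
admissible change of $q$ belongs to ${\cal N}$.

\stmt{Proof} Fix $A_\pm$, the restrictions of $q$ and $\sigma$ to $A$, and
integers $R,\lambda\ge1$. Let $g$ be the density of $\nu^E$. Let ${\cal D}$
be the set of triples $\omega=(J,\sigma,\sigma')$ that have these
restrictions and satisfy
\[
\max_{e\in E}|J_e|\le R,\qquad g(J_E)\le\lambda\, g(\Psi J_E).
\]
On ${\cal D}$ define the injective map $T\omega=(J',\sigma,q'\sigma)$. We
shall prove that
\begin{equation}
\label{eq:fe}
\Prob(\omega\in{\cal D},\ T\omega\in Z)\le4\lambda\,\Prob(\omega\in Z)
\end{equation}
for every Borel set $Z$ of triples.

This suffices. For fixed $R$ we have $g(\Psi J_E)>0$ almost surely, so the
density condition holds for some $\lambda$. Thus countably many pairs
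$({\cal D},T)$ account for all admissible changes, up to a null set. Apply
Eq.~(\ref{eq:fe}) to each of them with $Z=\{q\in{\cal N}\}$.

By the monotone class theorem, we may assume that $Z$ depends only on the
spins and couplings in some $\Lambda_r\supset A$.

Let $\mu_n$ be the product of $\nu^{E_n}$ and counting measure on pairs of
configurations in $\Lambda_n$. Let ${\cal X}_n$ be the set of triples on
$\Lambda_n$ in which both configurations are ground states in $\Lambda_n$.
Uniqueness for given boundary values yields
\begin{equation}
\label{eq:surface}
\mu_n({\cal X}_n)=4^{|\partial\Lambda_n|}.
\end{equation}
The restriction of $\Prob$ to $\Lambda_n$ is carried by ${\cal X}_n$. It is
bounded above by $\mu_n$, because its $J$-marginal is $\nu^{E_n}$.

Consider the disjoint blocks $v+\Lambda_r\subset\Lambda_{n-1}$ with
$v\in(2r+1)\Z^d$, and let $N$ be their number. Let $X$ count the blocks in
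which the translate of $\omega$ lies in ${\cal D}\cap T^{-1}Z$. Let $X'$
count those in which it lies in $Z$. Fix $a,\epsilon>0$ with
$4\lambda\epsilon<a$, put $k=\lceil\epsilon N\rceil$, and set
\[
G=\{\omega\in{\cal X}_n:\ X\ge aN,\ X'\le\epsilon N\}.
\]

For a set $B$ of $k$ blocks, let $G_B$ be the part of $G$ on which every
block of $B$ is counted by $X$. Let $T_B$ perform the surgery in all blocks
of $B$. By Lemma~1, applied one block at a time,
$T_BG_B\subset{\cal X}_n$. By change of variables,
$\mu_n(G_B)\le\lambda^k\mu_n(T_BG_B)$.

A triple in $T_BG_B$ has $X'\le2k$, and every block of $B$ is among those
counted by $X'$. So a given triple lies in $T_BG_B$ for at most
$\binom{2k}{k}\le4^k$ sets $B$. On the other hand, for large $n$, each triple
in $G$ lies in $G_B$ for at least $(aN/k)^k$ sets $B$. Summing over $B$ and
using Eq.~(\ref{eq:surface}),
\begin{equation}
\Prob(G)\le\mu_n(G)\le
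\Big(\frac{4\lambda k}{aN}\Big)^{k}\,4^{|\partial\Lambda_n|}.
\end{equation}
The right side tends to zero, since $k$ is of order $n^d$ and
$4\lambda\epsilon/a<1$.

By the ergodic theorem, $X/N$ and $X'/N$ converge almost surely, to $\chi$
and $\chi'$ say. We have shown that $\Prob(\chi>a,\ \chi'<\epsilon)=0$
whenever $4\lambda\epsilon<a$. Taking $a$ and $\epsilon$ rational gives
$\chi\le4\lambda\chi'$ almost surely. Taking expectations gives
Eq.~(\ref{eq:fe}). $\Box$

\section{Clusters have one end}
\label{sec:ends}

Surgery needs room, and a cluster that is a thin tube may offer none. In
this section we exclude such clusters. The reason they cannot occur is that
the interface energy of a segment of tube is bounded by the couplings across
its two cross-sections, however long the segment is. Together with
translation invariance, this makes one coupling a function of the others.
The argument is related to the variation of a wall coupling in
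[NS00,NS01b], but it uses neither planarity nor excitation metastates.

For a cluster $C$ and $U\subset C$, let $\partial_CU$ be the set of edges
joining $U$ to $C\setminus U$. Put
\[
w(x)=\sum_{e\in W,\ e\ni x}K_e,\qquad w(U)=\sum_{x\in U}w(x),\qquad
\|U\|=\sum_{e\in\partial_CU}|K_e| .
\]
If $U$ is finite, flipping it costs $2[K(\partial_CU)+w(U)]$ in $\sigma$ and
$2[K(\partial_CU)-w(U)]$ in $\sigma'$. Both costs are nonnegative, so
\begin{equation}
\label{eq:neck}
|w(U)|\le\|U\|\qquad\hbox{for finite } U\subset C.
\end{equation}

The next two lemmas are standard~\cite{BK,LP}; we include the short proofs.

\stmt{Lemma 2} Under (R1) and (R2), almost surely every cluster is infinite
and has at most two ends.

\stmt{Proof} For a finite cluster $C$, Eq.~(\ref{eq:neck}) gives $w(C)=0$.
This is one of countably many nontrivial linear relations among the
couplings, so it has probability zero.

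Fix $r$. Call $v$ a fork if $v+\Lambda_r$ contains a connected subset $F$ of
a cluster $C$ such that $C\setminus F$ has at least three infinite
components. Consider the forks $v\in(2r+1)\Z^d$ with
$v+\Lambda_r\subset\Lambda_{n-1}$. In the graph
$(\Lambda_n,E_n\setminus W)$, contract one such $F$ for each of them. Take a
spanning tree of each component, and repeatedly delete leaves that are not
in $\partial\Lambda_n$. Each contracted vertex retains degree at least
three, so there are at most $|\partial\Lambda_n|$ of them. Letting
$n\to\infty$ shows that the origin is a fork with probability zero. A
cluster with three or more ends would produce a fork for some $r$. $\Box$

\stmt{Lemma 3} Let $Y\subset\Z^d$ be a random set whose joint law with $q$
is translation-invariant. Almost surely, if a cluster $C$ meets $Y$ and
$F\subset C$ is finite, then $Y$ meets every infinite component of
$C\setminus F$.

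\stmt{Proof} Let each site of a cluster that meets $Y$ divide a unit mass
equally among the nearest points of $Y$, in the graph distance of that
cluster. By translation invariance, the expected mass received by a site is
at most one. If an infinite component of $C\setminus F$ misses $Y$, all its
mass goes to points of $Y$ that are nearest to some site of $F$. There are
finitely many such points, so one of them receives infinite mass. $\Box$

\stmt{Proposition 2} For a regular pair, almost surely every cluster has
exactly one end.

\stmt{Proof} By Lemma~2 we need only exclude a cluster $C$ with two ends.
Every finite subset of such a cluster lies in a finite connected $F$ for
which $C\setminus F$ has exactly two components $C_1,C_2$, both infinite.

Call $U\subset C$ a {\it half\/} if $U$ and $C\setminus U$ are infinite and
$\partial_CU$ is finite. If $F$ contains the endpoints of $\partial_CU$, then
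$U$ differs by a finite set from $C_1$ or from $C_2$. So the halves form two
classes modulo finite differences. Select one class by a fair coin,
independently for each two-ended cluster. All halves below belong to the
selected class.

For halves $U,U'$ define
\[
\Phi(U,U')=w(U'\setminus U)-w(U\setminus U').
\]
This is additive: $\Phi(U,U'')=\Phi(U,U')+\Phi(U',U'')$. The
$\partial_C$-boundaries of $U'\setminus U$ and $U\setminus U'$ lie in
$\partial_CU\cup\partial_CU'$, so Eq.~(\ref{eq:neck}) gives
\begin{equation}
\label{eq:bounded}
|\Phi(U,U')|\le2\|U\|+2\|U'\| .
\end{equation}

Fix an integer $r$. Call $U$ {\it narrow\/} if $\|U\|\le r$ and the
endpoints of $\partial_CU$ have diameter at most $r$ in the graph distance
of $C$. Every two-ended cluster has narrow halves for some $r$; suppose $C$
has them for this one. For a reference half $U_0$, the supremum $\Phi^*$ of
$\Phi(U_0,U)$ over narrow $U$ is finite by Eq.~(\ref{eq:bounded}).

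For rational $\delta>0$, call a narrow $U$ {\it extreme\/} if
$\Phi(U_0,U)>\Phi^*-\delta$. By additivity, this notion does not depend on
$U_0$. Let $Y$ be the set of endpoints of $\partial_CU$, over all extreme
halves of all two-ended clusters. Then $Y$ satisfies the hypothesis of
Lemma~3.

Fix $x\in C$ and take $F\ni x$ as above, with $C_1$ in the selected class.
By Lemma~3, $Y$ has a point in $C_2$ at distance more than $r$ from $F$. So
some extreme $U$ has all endpoints of $\partial_CU$ in $C_2$. Its indicator
is constant on the connected set $F\cup C_1$, and $U$ contains all but
finitely many sites of $C_1$. Hence $x\in U$. In the same way, some extreme
$U$ has its boundary in $C_1$, and for that one $x\notin U$. Since $\delta$
is arbitrary,
\begin{equation}
\label{eq:match}
\sup_{U\ {\rm narrow},\ x\in U}\Phi(U_0,U)
=\sup_{U\ {\rm narrow},\ x\notin U}\Phi(U_0,U)=\Phi^* .
\end{equation}

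Because $\Z^d$ has one end, $C\ne\Z^d$. So we may take $x$ to be an endpoint
of an edge $e\in W$. Choose $U_0$ with $x\notin U_0$, and let $\Phi^0$ be
$\Phi$ computed with $K_e$ replaced by zero. Then
$\Phi(U_0,U)=\Phi^0(U_0,U)+K_e{\bf 1}_{\{x\in U\}}$, and
Eq.~(\ref{eq:match}) becomes
\begin{equation}
K_e=\sup_{U\ {\rm narrow},\ x\notin U}\Phi^0(U_0,U)
-\sup_{U\ {\rm narrow},\ x\in U}\Phi^0(U_0,U).
\end{equation}

Narrowness involves only edges inside $C$, so it does not depend on $J_e$.
For fixed $e$, $x$, $r$ and finite edge set $\partial_CU_0$, the right side
is therefore a Borel function of $(J_{\ne e},\sigma,\sigma')$; set it to zero
wherever it is undefined or infinite. There are countably many such choices.
By Eq.~(\ref{eq:notfunction}), each of the resulting equalities has
probability zero. $\Box$

\section{Theorem and proof}
\label{sec:proof}

\stmt{Theorem 1} Let $(J,\sigma,\sigma')$ be a regular pair on $\Z^d$,
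$d\ge2$. Almost surely, either $\sigma'=\pm\sigma$ or the following hold.
\begin{itemize}
\item[(a)] The sets $\{\sigma=\sigma'\}$ and $\{\sigma\ne\sigma'\}$ are each
infinite, connected, and one-ended. The interface is a single domain wall,
and it has positive density.
\item[(b)] If $d\ge3$, every open pattern $p$ occurs at a set of sites of
positive density. Moreover, for all $x\in\Z^d$ and
$v\in\Z^d\setminus\{0\}$,
\begin{equation}
\label{eq:freq}
\lim_{n\to\infty}\frac1n\,
\big|\{0\le j<n:\ p\hbox{ occurs at }x+jv\}\big|>0 .
\end{equation}
A pattern that is not open occurs nowhere.
\end{itemize}

\stmt{Proof} (a) By Proposition~2, the set of fields having a cluster with
more than one end is null. Suppose $q$ has at least three clusters. Since
$\Z^d$ is connected, some cluster $C$ is adjacent to two different clusters
$C'$ and $C''$. Say $q=+1$ on $C$.

Choose a finite path in $C$ from a neighbor of $C'$ to a neighbor of $C''$.
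Let $S$ consist of this path together with the finite components of its
complement in $C$. Then $S$ is finite and connected. Because $C$ has one
end, $C\setminus S$ is infinite and connected.

Let $q'$ be $q$ with its sign reversed on $S$. Let $A_-$ consist of $S$ and
its neighbors outside $C$. Let $A_+$ be a finite connected subset of
$C\setminus S$ containing the other neighbors of $S$. An edge from $S$ to
$C'$ is in $W(q)$, and an edge from $S$ to $C\setminus S$ is in $W(q')$. So
$q'$ is an admissible change of $q$.

The $q'$-cluster containing $S$ is the union of $S$ and the adjacent
$q$-clusters other than $C$. Removing $S$ from it leaves at least the two
infinite components $C'$ and $C''$. Thus $q'$ lies in our null set, and by
Proposition~1 this situation has probability zero. A nonconstant $q$
therefore has exactly two clusters, each with one end.

Connectedness of the interface follows by a standard argument
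(cf.~\cite{Timar}). Let $W_1$ be a domain wall. Each unit square contains an
even number of edges of $W$, all in the same wall, and hence an even number
of edges of $W_1$. Unit squares generate the cycles of $\Z^d$, so
$W_1=W(s)$ for some field $s$. No edge inside a cluster belongs to $W_1$, so
$s$ is constant on each of the two clusters. Hence $W_1=W$. Positive density
follows from the ergodic theorem, as in~\cite{NS01a}.

(b) A pattern that is not open would create a finite cluster, which Lemma~2
forbids. Fix an open $p$, and fix $x$ and $v$. By Birkhoff's theorem the
limit $\varphi$ in Eq.~(\ref{eq:freq}) exists, and for each $j\in\Z$,
\[
\Prob(p\hbox{ occurs at }x+jv,\ \varphi=0)=\Ex[\varphi;\ \varphi=0]=0 .
\]
So on $\{\varphi=0\}$, almost surely, $p$ occurs at no site of $x+\Z v$.

Let ${\cal N}$ be the set of fields in which $p$ occurs at a finite, nonzero
number of sites of $x+\Z v$. This set is null by Poincar\'e recurrence. If
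$q$ is nonconstant, part (a) and Lemma~4 of Appendix~A provide an admissible
change $q'$ in which $p$ occurs at $x$. It differs from $q$ at finitely many
sites, so on $\{\varphi=0\}$ it lies in ${\cal N}$. By Proposition~1,
$\varphi>0$ almost surely when $q$ is nonconstant.

The same argument, with $\Z^d$ in place of the line, gives positive density.
There are countably many choices of $p$, $x$ and $v$. $\Box$

\stmt{Remark 1} The interface is a sponge in a precise sense. In $d=3$, a
thin ring of one sign, knotted in any prescribed way and joined to the
boundary of a cube by a tail, is an open pattern in a background of the
other sign. So handles of every knot type occur with positive density.
Constant patterns are also open, so the interface has holes of every size.
In particular, for $d\ge3$, no fixed window meets it with probability one.

\stmt{Remark 2} For $d\ge3$, two states of a regular pair that agree on a
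single lattice half-line agree everywhere. Indeed, if $q$ is nonconstant,
the pattern $p\equiv-1$ occurs along that half-line.

\medskip

We now return to finite volumes. Let $u$ be uniform on $\Lambda_L$ and
independent of everything else. Let $\Prob_L$ be the law of
$(J,\sigma^L,\sigma'^L)$ seen from $u$, with spins outside $\Lambda_L$ set
to $+1$. For the torus-invariant constructions of [NS02], this random shift
does not change the limit points.

\stmt{Theorem 2} Assume (F1) and (F2).
\begin{itemize}
\item[(a)] The laws $\Prob_L$ are tight, and every limit point is a regular
pair. If $\rho_L\ge\rho>0$ for all $L$, then in every limit point the
conclusions of Theorem~1(a),(b) hold with probability at least $\rho$.
\item[(b)] Fix $\ell$. Let $B_r$ be the event that some two edges of
$W\cap E_\ell$ are not joined by a chain of adjacent edges in $W\cap E_r$.
Then
\[
\lim_{r\to\infty}\ \limsup_{L\to\infty}\ \Prob_L(B_r)=0 .
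\]
\end{itemize}

\stmt{Proof} The $J$-marginal is fixed and spins take two values, so the
laws are tight. Averaging over $u$ makes every limit translation-invariant.
This gives (R1).

Suppose (R2) fails for $\sigma$. Then, for some $r$ and $\delta>0$, there is
positive probability that flipping spins in $\Lambda_r$ lowers the energy of
$\sigma$ by more than $\delta$. This is an open condition. Hence, along the
subsequence and with probability bounded below, it holds for $\sigma^L$ at a
fixed positive fraction of the sites $v$ with
$v+\Lambda_{r+1}\subset\Lambda_L$. At least a proportion $(2r+3)^{-d}$ of
these cubes can be chosen disjoint, and their energy gains add. So
$\Delta_L(\sigma^L)$ is at least a constant times $L^d$ with probability
bounded below, contradicting (F1). The same applies to $\sigma'$.

The coupling at $u+e$ is independent of $u$. Conditioning on $u$ therefore
shows that the bound in (F2) holds under $\Prob_L$. Relative entropy is
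jointly lower semicontinuous under weak
convergence~\cite[Lemma~1.4.3]{DE}, so (R3) holds in the limit.

If $\rho_L\ge\rho$, then in the limit some edge lies in $W$ with probability
at least $\rho$. Hence $\Prob(\sigma'\ne\pm\sigma)\ge\rho$, and Theorem~1
completes the proof of (a).

The events $B_r$ decrease with $r$, and each depends on finitely many spins.
If (b) failed, there would be $\epsilon>0$ and $L_j\to\infty$ with
$\Prob_{L_j}(B_j)\ge\epsilon$. A limit point would then satisfy
$\Prob(\bigcap_rB_r)\ge\epsilon$. It would have two distinct domain walls
with positive probability, contradicting Theorem~1. $\Box$

\stmt{Remark 3} Theorem~1 also covers independent samples from ground state
metastates~\cite{AW,NS01b}. Take a limit of $(J,\sigma^L)$ under
coupling-independent boundary conditions, averaged over translations as
above. The metastate is the conditional law of $\sigma$ given $J$. Theorem~2
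with $\sigma'^L=\sigma^L$ shows that $I(J_e;\sigma\mid J_{\ne e})<\infty$.
If $\sigma$ and $\sigma'$ are drawn from two such metastates, independently
given $J$, the chain rule gives
\[
I(J_e;\sigma,\sigma'\mid J_{\ne e})\le
I(J_e;\sigma\mid J_{\ne e})+I(J_e;\sigma'\mid J_{\ne e})<\infty .
\]
So the triple is a regular pair. This extends the single-wall theorem of
[NS00,NS01b] to every dimension, for the coupling laws considered here.

\medskip

For the {\it existence\/} of a sponge, hypothesis (F2) can be dropped. The
next result allows arbitrary coupling-dependent boundary conditions and
arbitrary excitations of subextensive energy.

\stmt{Theorem 3} Suppose also that $\nu$ has a finite mean. Then exactly one
of the following holds.
\begin{itemize}
\item[(A)] Every sequence satisfying (F1) has $\rho_L\to0$. Almost surely,
every two ground states on $\Z^d$ have an interface of zero density.
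\item[(B)] For almost every $J$ there are two ground states on $\Z^d$ with
the properties in Theorem~1(a),(b).
\end{itemize}

\stmt{Proof} The alternatives exclude each other. Suppose first that some
sequence satisfies (F1) and has $\rho_L\ge\rho>0$ along a subsequence. Let
$\hat\sigma$ minimize $H_L$ with free boundary conditions. Resetting boundary
spins changes $H_L$ by at most twice the sum of $|J_e|$ over the edges that
touch $\partial\Lambda_L$. So (F1) and the finite mean imply that
\[
D_L=H_L(\sigma^L)+H_L(\sigma'^L)-2H_L(\hat\sigma)
\]
is $o(L^d)$ in probability. Choose deterministic $\epsilon_L\to0$ so slowly
that $D_L/\epsilon_L$ is still $o(L^d)$ in probability.

Let $\tilde\sigma$ minimize $H_L-\epsilon_L|W(\hat\sigma,\cdot)|$, where
interfaces are taken within $E_L$. By Sec.~\ref{subsec:pairs}, the pair
$(\hat\sigma,\tilde\sigma)$ satisfies (F1) and (F2). Comparing
$\tilde\sigma$ with $\sigma^L$ and with $\sigma'^L$ gives
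\[
|W(\hat\sigma,\tilde\sigma)|\ \ge\
\max\{|W(\hat\sigma,\sigma^L)|,\,|W(\hat\sigma,\sigma'^L)|\}
-\frac{D_L}{\epsilon_L}
\ \ge\ \frac12|W(\sigma^L,\sigma'^L)|-\frac{D_L}{\epsilon_L}.
\]
Interface densities lie in $[0,1]$, so the new pair has mean density at
least $\rho/2-o(1)$. Theorem~2 yields a regular pair with
$\Prob(\sigma'\ne\pm\sigma)>0$. The event
$\{\Prob(\sigma'\ne\pm\sigma\mid J)>0\}$ is translation-invariant and has
positive probability. Since $J$ is ergodic, it has probability one. This
gives (B).

Otherwise every sequence satisfying (F1) has $\rho_L\to0$. Let $M_L$ be the
largest interface density in $E_L$ between two ground states in $\Lambda_L$,
over all pairs of boundary values. A maximizing pair has $\Delta_L=0$, so
$\Ex M_L\to0$. Tile $\Z^d$ by translates of $\Lambda_L$. By the law of large
numbers, almost surely every pair of ground states on $\Z^d$ has upper
interface density at most $\Ex M_L+(2L+1)^{-1}$. Letting $L\to\infty$ gives
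(A). $\Box$

\medskip

Finally, connectedness constrains triples of states. Let $\delta_{ij}$ be
the density of $W_{ij}=W(\sigma^i,\sigma^j)$, so that the link overlap is
$1-2\delta_{ij}$.

\stmt{Corollary} Let $(J,\sigma^1,\sigma^2,\sigma^3)$ be
translation-invariant, and let $(J,\sigma^2,\sigma^3)$ be a regular pair.
Almost surely, if $W_{12}$ and $W_{13}$ are both nonempty, then they share a
set of edges of positive density, and
\[
\delta_{23}<\delta_{12}+\delta_{13}.
\]

\stmt{Proof} The set $W_{23}$ is the symmetric difference of $W_{12}$ and
$W_{13}$. If these are disjoint and nonempty, then $W_{12}$ is a nonempty
proper subset of $W_{23}$. But $W_{12}\subset W_{23}$ forces
$\sigma^1\sigma^2$ to be constant on each of the two clusters of
$\sigma^2\sigma^3$, so $W_{12}$ is empty or equal to $W_{23}$. Hence
$W_{12}\cap W_{13}\ne\emptyset$. By the ergodic theorem this intersection
has positive density, and that density equals
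$(\delta_{12}+\delta_{13}-\delta_{23})/2$. $\Box$

\section{Discussion and conclusion}
\label{sec:discussion}

The theorem of [NS02] uses only translation invariance, and it concludes
that a space-filling interface has positive density in the limit. We have
added the fact that the two sides are ground states. For each construction
used in [NS02], this determines the number of walls, the number of clusters,
their ends and, for $d\ge3$, the full list of local patterns.

Several scenarios are thereby excluded. The pinned interface cannot be a
stack of sheets or a bundle of tubes. It cannot be a union of several
interpenetrating sponges that could be flipped separately. By Theorem~2(b),
pieces of the interface that come close together in a large finite volume
are typically joined nearby, and not only on the scale of the system. By the
Corollary, two space-filling excitations of one state, drawn for example
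from a metastate, can be neither disjoint nor strictly nested. What remains
is a sponge with finite mesh size, of the kind proposed on physical grounds
in~\cite{HM,HKM}. Since only subextensive energies were assumed, these
conclusions apply to the RSB and chaotic pairs pictures alike.

Three limitations should be stated. First, we have not determined which
alternative of Theorem~3 holds in any $d\ge3$. Second, our results are at
zero temperature, and they say nothing about the shape of zero-density
interfaces, which are invisible from a typical site. Third, we do not know
whether Theorem~1 holds without (R3). That hypothesis enters only through
the exclusion of two-ended clusters; Proposition~1 holds for every
translation-invariant pair of ground states.

\appendix
\section{Inserting a pattern}
\label{app:A}

\stmt{Lemma 4} Let $d\ge3$. Suppose $\{q=+1\}$ and $\{q=-1\}$ are each
infinite, connected, and one-ended. Then for every open pattern $p$ on
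$\Lambda_\ell$ there is an admissible change $q'$ of $q$ with $q'=p$ on
$\Lambda_\ell$.

\stmt{Proof} It is enough to find $q'$ that equals $p$ on $\Lambda_\ell$,
differs from $q$ at finitely many sites, and has both $\{q'=+1\}$ and
$\{q'=-1\}$ nonempty and connected. Indeed, any finite set of sites then
lies in a union $A_+\cup A_-$ of finite connected sets with $q'=\pm1$ on
$A_\pm$. Apply this to the changed sites, their neighbors, and the endpoints
of one edge from each of $W(q)$ and $W(q')$.

Write $\hat e_i$ for the unit vectors, with indices taken modulo $d$.

\medskip
{\it Step 1: wires.\/} Assign each $z\in\partial\Lambda_\ell$ to one face
$\{\eta x_i=\ell\}$, $\eta=\pm1$, that contains it. List the sites assigned
to a given face as $z^1,\dots,z^N$, in nonincreasing order of coordinate
$i+1$. The wire from $z^j$ has three legs:
\begin{itemize}
\item it takes $j$ steps in direction $\eta\hat e_i$;
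\item it moves in direction $\hat e_{i+1}$ until coordinate $i+1$ equals
$\ell+3(N+1-j)$;
\item it continues forever in direction $\eta\hat e_i$.
\end{itemize}

Wires of the same face are disjoint. For $j<j'$, wire $j'$ is still on its
first leg at heights up to $j$. The second leg of wire $j$ misses it, by the
ordering. At greater heights, wire $j$ is on its last leg, at a value of
coordinate $i+1$ that wire $j'$ never reaches.

Wires of different faces are also disjoint. Outside $\Lambda_\ell$, those of
the face $(i,\eta)$ satisfy $\eta x_i>\ell$, and $|x_h|\le\ell$ for
$h\ne i,i+1$. A common point for $i\ne i'$ would require both $i=i'+1$ and
$i'=i+1$ modulo $d$, which is impossible for $d\ge3$.

\medskip
{\it Step 2: shells.\/} Take $m$ large. Each wire then crosses
$\partial\Lambda_m$ at one site, far from the boundary of the face it
crosses. The crossing sites and the two sites $\pm m\hat e_1$ are at mutual
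$\ell^\infty$-distance at least $3$. Deleting any of them leaves
$\partial\Lambda_m$ connected, because each can be bypassed within its own
face, which has dimension $d-1\ge2$. Put $y_1=(m+1)\hat e_1$ and
$y_2=-(m+1)\hat e_1$.

Give each wire the sign of $p$ at its starting site. For either choice of
$t=\pm1$, define two sets:
\begin{itemize}
\item $P_t$ consists of $\{p=t\}$, the parts in $\Lambda_m$ of the wires of
sign $t$, the shell $\partial\Lambda_m$ without the crossing sites of the
other wires, and $y_1$.
\item $P_{-t}$ consists of $\{p=-t\}$, the parts in $\Lambda_{m+1}$ of the
wires of sign $-t$, and $\partial\Lambda_{m+1}\setminus\{y_1\}$.
\end{itemize}
These sets are disjoint. They are connected because $p$ is open. Also
$y_1\in P_t$ and $y_2\in P_{-t}$.

\medskip
{\it Step 3: joining to the outside.\/} Choose $n\ge m+3$ so that $q$ takes
both signs in $\Lambda_n$. Let $O_\pm$ be the unique infinite component of
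$\{q=\pm1\}\setminus\Lambda_n$. The complement of $O_+\cup O_-$ is finite.
Moreover, $O_\pm$ is adjacent to a site $x_\pm\in\partial\Lambda_n$ with
$q_{x_\pm}=\pm1$. In particular $x_+\ne x_-$.

The annulus $\Lambda_n\setminus\Lambda_{m+1}$ stays connected when any one
site is removed, and $y_1,y_2$ have different neighbors in it. By Menger's
theorem there are two disjoint paths through the annulus from
$\{x_+,x_-\}$ to $\{y_1,y_2\}$. Choose $t$ so that $x_t$ is the site joined
to $y_1$.

Let $G_\pm$ be the union of $P_\pm$, the path from $x_\pm$, and $O_\pm$.
These two sets are disjoint and connected, and they leave only finitely many
sites uncovered. Set $q'=\pm1$ on $G_\pm$. Give each component of the
uncovered set the sign of some adjacent site of $G_+\cup G_-$. The resulting
field has the required properties. $\Box$

\section{Glossary}
\label{app:B}

These descriptions are informal; the definitions are in the sections
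indicated.

\medskip\noindent{\bf Admissible Change} A finite change of the overlap
field after which the affected sites of each sign are connected to one
another. (Sec.~\ref{sec:surgery}.)

\medskip\noindent{\bf Finite Energy} The property that admissible changes
cannot lead from a typical overlap field into a set of probability zero.
(Sec.~\ref{sec:surgery}.)

\medskip\noindent{\bf One-Ended Cluster} An infinite cluster that no finite
cut separates into two infinite pieces. A tube has two ends.
(Secs.~\ref{sec:review} and \ref{sec:ends}.)

\medskip\noindent{\bf Open Pattern} A finite arrangement of agreement and
disagreement in which no cluster is sealed off from the outside.
(Sec.~\ref{sec:review}.)

\medskip\noindent{\bf Regular Pair} A translation-invariant random pair of
ground states that carries finite information about any one coupling when
all the others are known. (Sec.~\ref{subsec:pairs}.)

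\medskip\noindent{\bf Sponge} An interface with the properties in
Theorem~1(a),(b). (Sec.~\ref{sec:proof}.)

\end{document}
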